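\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\E{\mathbb E}
\newcommand\cO{\mathcal O}
\DeclareMathOperator\Draw{Draw}
\DeclareMathOperator\Coin{Coin}

\title{Simple random sampling of binary and unary-binary trees \textit{via}
telescoping products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bacher, Bodini and Jacquot showed that, in average linear time, one can draw a
uniform binary tree with $n$ internal nodes from $2n+\Theta(\log^2n)$ random
bits on average, and a uniform unary-binary tree from a linear number of them.
We give a short, self-contained proof, based on a telescoping product and on
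the reuse of a single uniform integer. For binary trees, it lowers the cost to
the entropy plus $\cO(\log n)$ bits.
\end{abstract}

\section{Introduction}

Plane trees are among the most common objects of computer science, and large
random trees serve to test both programs and conjectures. This paper deals
with the exactly uniform sampling of binary (Catalan) trees and unary-binary
(Motzkin) trees of a given size. We work in the model of Knuth and
Yao~\cite{KY}, where randomness comes as independent fair bits, which are
counted. A run that reads $b$ bits has probability $2^{-b}$, so a uniform
sampler on $C$ objects always reads at least $\log_2C$ bits. This quantity is
the entropy, and the aim is to approach it in linear time.

Linear-time samplers have long been known, such as those of Arnold and
Sleep~\cite{AS} and R\'emy~\cite{Remy} for binary trees and that of
Alonso~\cite{Alonso} for Motzkin trees. The main result of Bacher, Bodini and
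Jacquot~\cite{BBJ} is that there are uniform samplers, linear in average time
and space, which use on average
\begin{equation}\label{eq:bbj}
2n+\frac{\log^2n}{4\log2}+o(\log^2n)
\end{equation}
random bits for a binary tree with $n$ internal nodes, and $\Theta(N)$ random
bits for a Motzkin tree with $N$ nodes. Their proof uses grafting and
repointing bijections on trees with a colored point, an amortized analysis of
the moves of this point, the average depth of a node, and asymptotic
enumeration.

The shortest later proof that we know goes through lattice paths, and is found
in two papers of Bacher~\cite{Bacher16,Bacher18}. A path is drawn step by step,
and is repaired by an unfolding bijection at a random point whenever it becomes
negative. The Motzkin case also needs an involution that changes the parity of
the height, a repair rule with three cases, and a control of the remaining
rejections. In return, it is optimal to first order. Bodini and
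Durand~\cite{BDtrees} have since reached first-order optimality for
context-free classes, by a much longer argument.

The binary samplers of \cite{BBJ} and \cite{Bacher16} both need a subroutine
that turns fair bits into a uniform integer with little waste, such as
Lumbroso's~\cite{Lumbroso}. Our observation is that a subroutine of this kind
does nearly all the work by itself, provided that it keeps its state from one
call to the next. The tree can then be written once, in preorder, and is never
modified. The bijections, the analysis of the repairs and the asymptotic
estimates all disappear. We recover both results of~\cite{BBJ} with different
samplers, and the cost \eqref{eq:bbj} drops to at most $2n+6\log_2(2n+1)+4$.

Both of our basic tools are known, and we prove them from scratch. The
probabilities of Section~\ref{sec:spec} are ratios of the classical numbers of
plane forests with given arities; in the binary case they are those of Arnold
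and Sleep. The subroutine is the \emph{randomness recycling} of Draper and
Saad~\cite{DS}, a relative of the interval algorithm of Han and
Hoshi~\cite{HH}. Bodini and Durand~\cite{BDwords} analyse a similar subroutine
with the potential that we use. Our bound for binary trees would also follow,
up to the constants in the logarithmic term, from applying
\cite[Theorem~1.5]{DS} to~\cite{AS}, but we have not seen this consequence
stated. What we add is this combination, together with a rejection step for
Motzkin trees whose analysis requires no estimate of their number.

Section~\ref{sec:spec} describes the construction in preorder.
Section~\ref{sec:random} contains the samplers and their analysis, and
Section~\ref{sec:weight} extends them to weighted trees.

\section{Preorder construction of trees}\label{sec:spec}

\subsection{The filling operation}

All trees are rooted and plane, with nodes of arity $0$, $1$ or~$2$. If a tree
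has $n_d$ nodes of arity~$d$, counting its edges gives $n_0=n_2+1$. We call
\emph{profile} any triple $(n_0,n_1,n_2)$ of nonnegative integers with this
property, and we write $N=n_0+n_1+n_2$ for its size.

We build a tree starting from one empty \emph{slot}. A \emph{filling} of
arity~$d$ puts a node in the leftmost slot and gives it $d$ new slots as
children. Every tree comes from exactly one sequence of fillings, namely the
list of its arities in preorder.

Fix a profile. During the construction, let $c_d$ be the number of nodes of
arity~$d$ still to be placed, let $m=c_0+c_1+c_2$, and let $h$ be the number of
slots. We always have $h=c_0-c_2$, because this holds at the start and a
filling of arity~$d$ adds $d-1$ to both sides. Consequently:
\begin{equation}\label{eq:sum}
c_0(h-1)+c_1h+c_2(h+1)=hm-(c_0-c_2)=h(m-1).
\end{equation}

\subsection{Random fillings}

Identity \eqref{eq:sum} suggests the following rule. As long as $m\ge2$,
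perform a filling of arity~$d$ with probability
\begin{equation}\label{eq:rule}
\frac{c_d\,(h+d-1)}{h\,(m-1)}.
\end{equation}
When $m=1$, finish with a leaf.

\begin{proposition}\label{prop:fill}
This rule always builds a tree with profile $(n_0,n_1,n_2)$, and each such tree
has probability $n_0!\,n_1!\,n_2!/(N-1)!$. In particular, the number of these
trees is $(N-1)!/(n_0!\,n_1!\,n_2!)$.
\end{proposition}

\begin{proof}
If $h\ge1$ and $m\ge2$, the numbers \eqref{eq:rule} are nonnegative and sum
to~$1$. An arity $d$ of positive probability has $c_d\ge1$ and leaves
$h+d-1\ge1$ slots. The process therefore reaches $m=1$ with $h=c_0-c_2\ge1$.
This forces $c_0=h=1$, so the last leaf completes a tree with the required
profile.

Now take any tree with this profile. Let $d_1,\dots,d_N$ be its arities in
preorder, and let $h_i\ge1$ and $\gamma_i$ be the values of $h$ and $c_{d_i}$
before its $i$th filling. Since $h_i+d_i-1=h_{i+1}$, its probability is
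\[\prod_{i=1}^{N-1}\frac{\gamma_i}{N-i}\cdot\frac{h_{i+1}}{h_i}.\]
The factors $h_{i+1}/h_i$ cancel, as $h_1=h_N=1$. Along the nodes of arity~$d$,
the number $\gamma_i$ takes the values $n_d,n_d-1,\dots,1$. Since $\gamma_N=1$,
we get $\gamma_1\dotsm\gamma_{N-1}=n_0!\,n_1!\,n_2!$.
\end{proof}

\section{Random sampling}\label{sec:random}

From now on, $N\ge2$ is the number of nodes of the tree to be drawn. We use the
usual random access machine, on which the following take constant time:
\begin{itemize}
\item reading a random bit, or accessing a cell of an array;
\item an arithmetic operation on integers of $\cO(\log N)$ bits.
\end{itemize}
Section~\ref{sec:structure} explains why addition alone would be enough.

\subsection{Binary trees}

All random choices go through Algorithm~\ref{algo:draw}. It owns two integers
$0\le Z<M$, which are initially $(Z,M)=(0,1)$ and are \emph{kept between
calls}. The rest of the program never looks at them. We call \emph{round} one
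pass through the \textbf{repeat} loop, and we say that the round \emph{fails}
if $i=j+1$.

\begin{algorithm}[ht]
\caption{$\Draw(a_0,\dots,a_j)$}\label{algo:draw}
\KwIn{Nonnegative integer weights $a_0,\dots,a_j$ with sum $s>0$.}
\KwOut{An index, equal to $i$ with probability $a_i/s$.}
\Repeat{$i\le j$}{
  \lWhile{$M<Ns$}{$(Z,M):=(2Z+\text{a random bit},\;2M)$}
  $q:=\lfloor M/s\rfloor$\;
  cut $\{0,\dots,M-1\}$ into consecutive blocks, numbered $0,\dots,j+1$, of
  lengths $qa_0,\dots,qa_j$ and $M-qs$\;
  $i:=$ the number of the block that contains $Z$\;
  $(Z,M):=(Z-\text{first element of block }i,\;\text{length of block }i)$\;
}
\Return{$i$}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Random tree with a given profile}\label{algo:tree}
\KwIn{A profile $(c_0,c_1,c_2)$ of size $N$.}
\KwOut{A uniform tree with this profile.}
$T:=$ one slot\;
\While{$c_0+c_1+c_2\ge2$}{
  $h:=c_0-c_2$\;
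  $d:=\Draw\bigl(c_0(h-1),\;c_1h,\;c_2(h+1)\bigr)$\;
  perform a filling of arity $d$ in $T$, and set $c_d:=c_d-1$\;
}
put a leaf in the last slot of $T$\;
\Return{$T$}
\end{algorithm}

The binary trees with $n$ internal nodes are the trees with profile
$(n+1,0,n)$. They have $N=2n+1$ nodes, and by Proposition~\ref{prop:fill} there
are $C_n=\frac1{n+1}\binom{2n}n\le4^n$ of them.

\begin{theorem}\label{thm:binary}
On the profile $(n+1,0,n)$, Algorithm~\ref{algo:tree} returns a uniform binary
tree with $n$ internal nodes, in average time $\cO(n)$ and in space $\cO(n)$.
The number $B_n$ of random bits that it reads satisfies
\[\E B_n\le\log_2C_n+6\log_2(2n+1)+4\le2n+6\log_2(2n+1)+4.\]
\end{theorem}

The proof needs a single lemma.

\begin{lemma}\label{lem:draw}
Consider a program whose only source of randomness is $\Draw$, always called
with $s\le D$, and let $\lambda=\log_2(2ND)$.
\begin{enumerate}
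\item[(i)] Given the results of the earlier calls, a call returns $i$ with
probability $a_i/s$, after at most $1/N$ failed rounds on average.
\item[(ii)] Let $S$ be the number of calls, with $\E S<\infty$, and let $P$ be
the product of the probabilities $a_i/s$ of their results. The number $B$ of
bits read satisfies
\[\E B\le\E\log_2(1/P)+\lambda+(\lambda+2)\,\E S/N.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{history} the list of the block numbers found in all past rounds. It
determines the results returned, the current weights, the number of bits read
and the value of~$M$. Given the history, $Z$ is uniform on $\{0,\dots,M-1\}$.
Indeed, this is true at the start, it remains true when a fresh bit is appended
to~$Z$, and a uniform integer conditioned to lie in a block is uniform in that
block.

Thus, whatever the history, a round selects each $i\le j$ with probability
$qa_i/M$, which is proportional to~$a_i$. It succeeds with probability $qs/M$.
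Since $q\ge N$ and $M<(q+1)s$, we have
\begin{equation}\label{eq:round}
\frac M{qs}<1+\frac1N.
\end{equation}
A call therefore takes at most $1+1/N$ rounds on average, which proves~(i).

For (ii), we follow the quantity $\log_2M$. It starts at~$0$ and stays in
$[0,\lambda]$, because $M$ is only doubled when $M<ND$. Each bit read increases
it by~$1$, so $B$ is at most $\lambda$ plus the sum of its decreases. The
decrease at the end of a failed round is at most~$\lambda$. By
\eqref{eq:round}, the decrease at the end of a successful round is
\[\log_2\frac M{qa_i}=\log_2\frac s{a_i}+\log_2\frac M{qs}
\le\log_2\frac s{a_i}+\frac2N.\]
If $R$ rounds fail in total, we obtain
$B\le\lambda+\log_2(1/P)+2S/N+\lambda R$. Summing (i) over the calls gives
$\E R\le\E S/N$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By Lemma~\ref{lem:draw}(i), the algorithm follows the rule \eqref{eq:rule}. By
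Proposition~\ref{prop:fill}, its output is uniform and $P=1/C_n$ on every run.
There are $S=N-1$ calls, each with $s=h(m-1)\le N^2$. We may thus take
$\lambda=1+3\log_2N$ in Lemma~\ref{lem:draw}(ii), which gives
\[\E B_n\le\log_2C_n+2\lambda+2=\log_2C_n+6\log_2N+4.\]
The algorithm spends constant time per bit, per round and per filling, hence
$\cO(n)$ on average. It stores only the tree, its slots and $\cO(1)$ integers
smaller than~$2N^3$.
\end{proof}

\subsection{Motzkin trees}

As in Alonso's method~\cite{Alonso}, we first choose the profile by rejection.
A Motzkin tree with $N$ nodes, $k$ of which are binary, has profile
$(k+1,\,N-1-2k,\,k)$, where $0\le k\le K=\lfloor(N-1)/2\rfloor$. Let $t_k$ be
the number of these trees, with $t_{-1}=t_{K+1}=0$.
Proposition~\ref{prop:fill} gives
\begin{equation}\label{eq:ratio}
\frac{t_{k+1}}{t_k}=\frac{(N-1-2k)(N-2-2k)}{(k+1)(k+2)}\qquad(0\le k\le K).
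\end{equation}
This ratio decreases with $k$ and vanishes at $k=K$. Let $\mu$ be the first $k$
at which it is at most~$1$. Then $t_k$ does not increase as $k$ moves away
from~$\mu$, in either direction.

Algorithm~\ref{algo:motzkin} grows a random interval around~$\mu$ and picks $k$
in it, in the spirit of slice sampling~\cite{Neal}; for related rejection
schemes, see~\cite{Alonso23,GBN}. We write $\Coin(a/b)$ for the test
$\Draw(b-a,a)=1$, which is true with probability~$a/b$. The numbers $t_k$ are
never computed. We only use the fractions \eqref{eq:ratio}, whose numerators
and denominators are at most~$N^2$.

\begin{algorithm}[ht]
\caption{Random Motzkin tree}\label{algo:motzkin}
\KwIn{A size $N$.}
\KwOut{A uniform Motzkin tree with $N$ nodes.}
find $\mu$ by scanning the ratios \eqref{eq:ratio}\;
\Repeat{$\Coin(w/N)$}{
  $(\ell,r):=(\mu,\mu)$\;
  \lWhile{$\Coin(t_{r+1}/t_r)$}{$r:=r+1$}
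  \lWhile{$\Coin(t_{\ell-1}/t_\ell)$}{$\ell:=\ell-1$}
  $w:=r-\ell+1$\;
}
$k:=\ell+\Draw(1,\dots,1)$, with $w$ weights\;
\Return{the result of Algorithm~\ref{algo:tree} on $(k+1,\,N-1-2k,\,k)$}
\end{algorithm}

\begin{theorem}\label{thm:motzkin}
Algorithm~\ref{algo:motzkin} returns a uniform Motzkin tree with $N$ nodes, in
average time $\cO(N)$ and in space $\cO(N)$. It reads $\Theta(N)$ random bits on
average.
\end{theorem}

Call \emph{try} one pass through the \textbf{repeat} loop. We never need to
know how likely a try is to succeed, because its average cost is proportional
to this probability.

\begin{proof}
By Lemma~\ref{lem:draw}(i), the tries are independent and identically
distributed. For $\mu\le k\le K$, a try reaches $r\ge k$ with probability
\[\frac{t_{\mu+1}}{t_\mu}\dotsm\frac{t_k}{t_{k-1}}=\frac{t_k}{t_\mu}.\]
The same computation applies on the left of~$\mu$, so every $k$ belongs to
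$[\ell,r]$ with probability $t_k/t_\mu$. Given the interval, each of its
$w\le N$ points is selected with probability
$\frac wN\cdot\frac1w=\frac1N$. Hence $k$ is chosen with probability
proportional to~$t_k$. Algorithm~\ref{algo:tree} then gives probability $1/t_k$
to each of the corresponding trees, so the output is uniform.

A try tosses $w+2\le3w$ coins and succeeds with probability $\E w/N$. By Wald's
identity, the average number of coins over all tries is at most
\[3\,\E w\cdot\frac N{\E w}=3N.\]
One more call chooses $k$, and $N-1$ calls build the tree, so $\E S\le4N$. The
call that chooses $k$ contributes at most $\log_2N$ to $\log_2(1/P)$. Every
other call has at most three outcomes, so it contributes at most $\log_23$ on
average, given the earlier results. Lemma~\ref{lem:draw}(ii) with $D=N^2$ now
gives $\E B=\cO(N)$.

Apart from reading bits, the call that chooses $k$ takes average time $\cO(N)$,
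and every other call takes average time $\cO(1)$. Finding $\mu$ and performing
the fillings take time $\cO(N)$. The space is the same as in
Theorem~\ref{thm:binary}.

Finally, a tree can be enlarged by two nodes in two ways: put above its root
either two unary nodes, or a binary node whose left child is a new leaf. There
are thus at least $2^K$ trees with $N$ nodes, and every uniform sampler reads
at least $K$ bits.
\end{proof}

\subsection{Data structures and arithmetic}\label{sec:structure}

The nodes are stored in an array, in order of creation. The slots are kept on a
stack, with the leftmost one on top. A filling pops one slot and pushes at most
two, so it takes constant time.

Unlike a graft in~\cite{BBJ}, a round of $\Draw$ involves a few multiplications
and a division. This does not call for a stronger machine than one that handles
arrays and adds indices. Grandjean and Jachiet~\cite{GJ} show that, for
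fixed~$c$, a random access machine whose only arithmetic operation is addition
can subtract, multiply and divide integers less than $N^c$ in constant time,
after building tables in time $\cO(N)$. As in~\cite{BBJ}, running times count
operations on machine words, not on single bits.

\section{Weighted trees}\label{sec:weight}

Give each unary node a fixed rational weight $u=\alpha/\beta>0$, and ask for a
tree with probability proportional to the product of its weights. The grafting
sampler proposed for this problem in~\cite{BBJ} takes exponential time;
efficient methods appear in~\cite{GBN,Bacher18,BDtrees}.

Here it suffices to replace $t_k$ by $t_ku^{N-1-2k}$ in
Algorithm~\ref{algo:motzkin}. The ratio \eqref{eq:ratio} is multiplied by
$\beta^2/\alpha^2$, so it is still decreasing. The argument for
Theorem~\ref{thm:motzkin} applies with $D=\max(\alpha,\beta)^2N^2$. It gives an
exact sampler that uses $\cO(N)$ time and $\cO(N)$ random bits on average.

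\section{Conclusion}

The guarantees of Bacher, Bodini and Jacquot follow from two elementary facts.
The probabilities \eqref{eq:rule} telescope, and a uniform integer remains
uniform once we learn which block it lies in. For binary trees nothing else is
needed, and the excess over the entropy falls from $\Theta(\log^2n)$ to
$\cO(\log n)$.

The proof of Theorem~\ref{thm:binary} gives the same logarithmic excess for
every profile. For Motzkin trees, any further waste therefore comes from the
choice of~$k$, where we have preferred a short analysis to a sharp one.

\end{document}
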